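# Dipolar Bose gases in quasi-2D: from the BKT line to a thermally bound liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The superfluid transition of a quasi-2D dipolar Bose gas is usually described by the Berezinskii–Kosterlitz–Thouless (BKT) theory of a contact gas with an effective coupling. We show that this description fails before the effective coupling vanishes, and we find what replaces it. For in-plane dipoles near $\varepsilon_{dd}=1$, we prove a weak-coupling limit for the pressure of the many-body system, with all axial modes included. The limiting equation of state has a density jump at every $T>0$, even when the two-body coupling is repulsive. The dense phase is a liquid bound by thermal fluctuations, and its density is obtained in closed form. A controlled expansion then gives the BKT point at any tilt angle. For in-plane dipoles, the BKT line gives way to the first-order line at a coupling $g_*\simeq12\pi^2(r_d/\lambda)^2\ln(\lambda/r_d)$, where $r_d$ is the dipolar length and $\lambda$ the thermal wavelength.

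## 1 Overview of the superfluid transition in 2D dipolar gases

A 2D Bose gas with a weak contact coupling $g$ becomes superfluid at the phase-space density [1]

$$D_c=n_c\lambda^2=\ln(380/g),\tag{1}$$

where $\hbar=m=k_B=1$ and $\lambda=\sqrt{2\pi/T}$. Dipoles add a nonlocal term. Let them be tilted by $\theta$ from the $z$ axis toward the $y$ axis, in a trap of axial length $l_z$. For $kl_z\ll1$ the interaction is

$$V(\mathbf k)=g_{\rm eff}+2\pi r_dk\,(\sin^2\theta\cos^2\phi-\cos^2\theta).\tag{2}$$

Here $\cos\phi=k_y/k$, $r_d=3a_{dd}$ and $g_{\rm eff}=\sqrt{8\pi}\,[a_s+a_{dd}(3\cos^2\theta-1)]/l_z$.

The review of He, Zhen and Jo [2] leaves two questions open. One is the location of the BKT point of this gas. The other is whether the BKT scenario survives when $\varepsilon_{dd}=a_{dd}/a_s\simeq1$.

### 1.1 Earlier work

**Experiments** In erbium at $\varepsilon_{dd}\approx0.5$, the transition follows Eq. (1) with $g=g_{\rm eff}$ [3]. Later experiments reached $\varepsilon_{dd}=0.98$ with in-plane dipoles, where $g_{\rm eff}$ almost vanishes [4,5]. Ref. [5] describes the normal phase by Hartree–Fock theory and uses Eq. (1) as a first estimate of the transition.

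**Theory** Monte Carlo studies have located the BKT point of strictly 2D dipoles [6]. Other finite-temperature studies treat correlations [7], instabilities of the normal gas [8], and the thermal enhancement of the compressibility by rotons [9]. Thermal Bogoliubov corrections promote density modulations in 3D [10] and in trapped quasi-2D condensates [11].

**Fluctuation-bound liquids** The closest zero-temperature work is that of Zin et al. [12]. They found droplets of confined in-plane dipoles, stabilized by an effective three-body repulsion. In 2D mixtures with interspecies attraction, quantum fluctuations produce an $n^2\ln n$ energy [13], and simulations show a first-order gas–liquid transition [14]. The general idea of a fluctuation-induced first-order transition is due to Refs. [15].

### 1.2 This work

We find that thermal fluctuations of the nonlocal term in Eq. (2) generate a logarithmically enhanced attraction. Its scale is

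$$g_T(\theta)=16\pi r_d^2T\left[P_2(\cos\theta)^2+\tfrac18\sin^4\theta\right],\qquad g_T(90^\circ)=6\pi r_d^2T=12\pi^2\frac{r_d^2}{\lambda^2},\tag{3}$$

where $P_2$ is the Legendre polynomial. This attraction first shifts the BKT point. At $\theta=90^\circ$ it eventually binds a liquid in a gas whose two-body coupling is repulsive.

The equation of state and its density jump (Secs. 2, 3.1 and 3.2) are proved from the many-body Hamiltonian. The identification of the two phases and the BKT line (Secs. 3.3 and 4) rest on perturbation theory with a stated small parameter. They are not mathematical theorems.

## 2 Strongly dipolar gas in a planar trap

### 2.1 Interaction with in-plane dipoles

In Secs. 2 and 3 we take $\theta=90^\circ$ and $l_z=1$. The small parameter is $\gamma=r_d/l_z$. The one-body Hamiltonian is $\epsilon=\frac12(-\nabla^2+z^2-1)$, with axial ground state $\varphi_0(z)$. With $\mathbf q=(\mathbf k,q_z)$, the 3D pair potential is

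$$V(\mathbf q)=4\pi\Big[a_s-a_{dd}+r_d\frac{q_y^2}{q^2}\Big]\hat\eta(q)^2=\gamma\,w(\mathbf q)+\gamma^2v(\mathbf q),\qquad w=4\pi\frac{q_y^2}{q^2}\hat\eta^2.\tag{4}$$

The fixed function $\eta(r)\ge0$ regularizes short distances. It is smooth, radial, normalized and supported in the unit ball. We take $a_s>a_{dd}$, so $V(\mathbf q)\ge0$ and mean-field theory has neither a phonon nor a roton instability.

The plane is a torus of side $L$, and $V$ is periodized. We write $\int_{\mathbf k}=\int d^2k/(2\pi)^2$ and use the scaled variables

$$\mu=\gamma u,\qquad n=\nu/\gamma,\qquad g_{\rm eff}=\gamma^2\hat g_0,\qquad \hat g_0=\int\frac{dq_z}{2\pi}e^{-q_z^2/2}v(0,q_z).$$

At in-plane momentum $\mathbf k$, the operator $\epsilon_{\mathbf k}$ has levels $k^2/2+j$, with $j=0,1,\dots$. These levels are coupled by

$$W_{\mathbf k}=\int\frac{dq_z}{2\pi}\,w(\mathbf k,q_z)\,|e^{iq_zz}\varphi_0\rangle\langle e^{iq_zz}\varphi_0|\ge0 .$$

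Direct integration gives

$$\operatorname{tr}W_{\mathbf k}\le2\pi k,\qquad (W_{\mathbf k})_{00}=2\pi k\cos^2\phi\,[1+O(k)].\tag{5}$$

The trace decays faster than any power at large $k$, and $\int_{\mathbf k}\operatorname{tr}W_{\mathbf k}=w_0$ is the value of $w$ at $\mathbf r=0$.

Through order $\gamma^2$, the low-energy two-body coupling includes the second Born term:

$$g=\gamma^2\hat g,\qquad \hat g=\hat g_0-\hat g_B,\qquad \hat g_B=\int_{\mathbf k}\sum_{jj'}\frac{|(W_{\mathbf k})_{jj'}|^2}{k^2+j+j'}.\tag{6}$$

By a repulsive gas we mean $g>0$.

### 2.2 Bogoliubov free energy

Consider the quadratic Hamiltonian $a^\dagger\epsilon a+\frac\nu2(a+a^\dagger)W(a+a^\dagger)$. Its free energy exceeds the ideal-gas value by

$$J[W]=\frac T2\sum_{\Omega\in2\pi T\mathbb Z}\operatorname{tr}\ln(1+A_\Omega),\qquad A_\Omega=2\nu\,G_\Omega^{1/2}WG_\Omega^{1/2},\qquad G_\Omega=\frac{\epsilon}{\epsilon^2+\Omega^2}.\tag{7}$$

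We have $T\sum_\Omega G_\Omega=n_B(\epsilon)+\frac12$, where $n_B$ is the Bose function. Concavity of the logarithm therefore gives, for $W\ge W'\ge0$,

$$0\le J[W]-J[W']\le\nu\operatorname{tr}\big[(W-W')(\tfrac12+T/\epsilon)\big].\tag{8}$$

In particular, $J_{\mathbf k}=J[W_{\mathbf k}]$ is $O(1/k)$ at small $k$ and decays rapidly at large $k$. We define

$$F(\nu)=\frac{\hat g_0}2\nu^2-\frac{w_0}2\nu+\int_{\mathbf k}J_{\mathbf k}=\sigma\nu+\frac{\hat g_0}2\nu^2-R(\nu),\tag{9}$$

where

$$\sigma=\int_{\mathbf k}\operatorname{tr}[W_{\mathbf k}n_B(\epsilon_{\mathbf k})],\qquad R=\frac T2\sum_\Omega\int_{\mathbf k}\operatorname{tr}[A_\Omega-\ln(1+A_\Omega)].$$

The quantity $\gamma\sigma$ is the exchange energy of an atom at rest in the thermal cloud.

**Equation of state** *Fix $T,g_1,u_1>0$. Let $p_L(\mu)$ be the exact grand-canonical pressure, and let $p_0$ be the ideal-gas pressure at $\mu=0$. For all sufficiently small $\gamma$, all $g_1\le\hat g_0\le\ln^2(1/\gamma)$, all $|u|\le u_1$ and all $L\ge L_0(\gamma)$,*

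$$|p_L(\gamma u)-p_0-P(u)|\le\gamma^{1/20},\qquad P(u)=\max_{\nu\ge0}[u\nu-F(\nu)].\tag{10}$$

No condensate is assumed. We prove the two bounds in turn. Constants $C$ depend only on $T,\eta,g_1,u_1$, and the symbol $\lesssim$ also hides powers of $\ln(1/\gamma)$.

### 2.3 Lower bound on the pressure

Let $\nu$ be a maximizer in Eq. (10). Since $J\ge0$, we have $\nu\le C$. Set $k_0=\gamma^{1/3}$ and take the following Gaussian trial state:

- the mode $\mathbf k=0$, $j=0$ is coherent, with mean density $\nu/\gamma$;
- the modes with $k>k_0$ are in the Gibbs state of the quadratic Hamiltonian;
- all other modes are empty.

Let $\rho_{\mathbf k}$ and $m_{\mathbf k}$ be its normal and anomalous averages. Apply the Gibbs variational principle to the quadratic Hamiltonian with $\epsilon_{\mathbf k}$ lowered by $k^2/4$. Using $J\ge0$, we obtain

$$\operatorname{tr}\rho_{\mathbf k}\le\operatorname{tr}n_B(\epsilon_{\mathbf k}-k^2/4)+4J_{\mathbf k}/k^2 .$$

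This is $O(k^{-3})$ at small $k$ and decays rapidly at large $k$. Positivity of the state gives $\|m_{\mathbf k}\|_2^2\le\operatorname{tr}\rho_{\mathbf k}(1+\operatorname{tr}\rho_{\mathbf k})$ for the Hilbert–Schmidt norm. Hence

$$n'=\int_{k>k_0}(\operatorname{tr}\rho_{\mathbf k}+\|m_{\mathbf k}\|_2)\le C/k_0 .$$

We now evaluate the grand potential per area as $L\to\infty$. There is no dipolar Hartree term, because $w(0,q_z)=0$. The condensate terms, the kinetic energy, the quadratic terms in $w$ and the entropy add up to $-p_0+F(\nu)-u\nu+O(k_0)$. Odd terms vanish.

The quadratic terms in $v$ and $\mu$ are $\lesssim\gamma n'$. The quartic terms are at most $C\gamma n'^2$, by Wick's theorem and the bound $|V(\mathbf r)|\le C\gamma(1+r)^{-3}$. All errors are $\lesssim\gamma^{1/3}$, which proves the lower bound in Eq. (10).

### 2.4 Upper bound on the pressure

We localize into boxes as in Ref. [16], and use the excitation Fock space and particle-number localization of Ref. [17]. The main task is to localize the dipolar term without creating a mean-field energy, which would diverge as $1/\gamma$.

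Choose $\ell\in[\gamma^{-1/9},2\gamma^{-1/9}]$ with $L/\ell$ an integer, and set

$$d=\ell^{1/2},\qquad\tau=\ell^{-1/2},\qquad M=\ell^5 .$$

**The dipolar energy as a sum of squares** We use a finite-range decomposition of the type studied in Ref. [18]. Let $\chi$ be real, smooth, radial and supported in the unit ball, with $\int_0^\infty t\hat\chi(t)^2dt=1$. Then

$$w\ge w_d=\int_0^d|\hat h_s|^2ds,\qquad \hat h_s(\mathbf q)=i\sqrt{4\pi s}\;q_y\,\hat\eta(q)\hat\chi(sq).$$

For $\xi=(s,\mathbf Z)$, let $h_\xi(\mathbf r)=h_s(\mathbf r-\mathbf Z)$. This function is a derivative, $h_\xi=\partial_yb_\xi$, and $b_\xi$ is supported within $d+1$ of $\mathbf Z$. Also $\int d\xi\,h_\xi(\mathbf r)^2\le w_0$. For large $L$,

$$\gamma\sum_{i<j}w(\mathbf r_i-\mathbf r_j)\ge\frac12\int d\xi\,X_\xi^2-\frac{\gamma N}2(w_0+\tau),\qquad X_\xi=\sqrt\gamma\sum_ih_\xi(\mathbf r_i).\tag{11}$$

**Boxes** Divide the plane into squares of side $\ell$ with Neumann walls. In each box $B$, keep only the set $I$ of those $\xi$ whose center $\mathbf Z$ is at least $d+1$ from the walls. Since $v(\mathbf r)\ge0$, we also drop its action between boxes. These steps lower the Hamiltonian, so $p_L\le T\ell^{-2}\ln Z_B$, where $Z_B$ is the partition function of one box.

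Consider $N$ atoms in a box and put $\nu=\gamma N/\ell^2$. Let $\psi_0=\varphi_0/\ell$ and $Q=1-|\psi_0\rangle\langle\psi_0|$. Define $N_+=\sum_iQ_i$ and $K=\sum_i\epsilon_i$. The spectral gap gives $K\ge N_+/\ell^2$.

**Contact term** Let $U=v*(1_B\varphi_0^2)$. Then $0\le U\le C\hat g_0$, and $\hat g_\ell=\langle\psi_0|U|\psi_0\rangle=\hat g_0[1+O(1/\ell)]$. Since $v$ is positive definite, for every $\nu'\ge0$,

$$\gamma^2\sum_{i<j}v(\mathbf r_i-\mathbf r_j)\ge\gamma\nu'\sum_iU_i-\tfrac12\hat g_\ell\nu'^2\ell^2-C\gamma^2\hat g_0N .$$

The Cauchy–Schwarz inequality gives $\sum_iU_i\ge(1-\tau)\hat g_\ell N-C\hat g_0N_+/\tau$. Take $\nu'=\min(\nu,\nu_1)$ with $\nu_1=4(u_1+w_0+2)/g_1$. The $N_+$ term is then absorbed by $\tau K$, because $\gamma\hat g_0\ell^2\ll\tau^2$. Thus

$$\gamma^2\sum_{i<j}v\ge\ell^2\hat g_\ell\big[(1-\tau)\nu\nu'-\tfrac12\nu'^2\big]-\tau K-C\gamma^2\hat g_0N.\tag{12}$$

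For $\nu>\nu_1$ we drop the squares in Eq. (11) and obtain $H_B-\mu N\ge(1-\tau)K+\gamma N$. These sectors together contribute at most $1+T/\gamma$ times the trace of $e^{-(1-\tau)K/T}$ over excitations. That trace is covered by the case $\nu=0$ below.

For $\nu\le\nu_1$, the first term of Eq. (12) is $\ell^2\hat g_0[\nu^2/2+O(\tau)]$.

**Linearization** Identify the $N$-atom space with the part $N_+\le N$ of the Fock space over the range of $Q$. For $\xi\in I$ we have $\langle\psi_0|h_\xi|\psi_0\rangle=0$, since $h_\xi$ is a $y$ derivative supported inside the box. With $f_\xi=h_\xi\varphi_0$, it follows that

$$X_\xi=\frac{\sqrt\gamma}{\ell}\Big[\sqrt{N-N_+}\,a(f_\xi)+{\rm h.c.}\Big]+\sqrt\gamma\sum_i(Qh_\xi Q)_i .$$

We compare this with $\Phi_\xi=\sqrt\nu\,[a(f_\xi)+a^\dagger(f_\xi)]$. Choose functions $c_1,c_2$ of $N_+$ with $c_1^2+c_2^2=1$ and slopes at most $C/M$. We require $c_1=1$ for $N_+\le M$ and $c_1=0$ for $N_+\ge2M$. Three elementary bounds hold:

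$$\sqrt N-\sqrt{N-N_+}\le\sqrt{N_+},\qquad\int_Id\xi\,\|f_\xi\|^2\le w_0\ell^2,\qquad\int_Id\xi\Big[\sum_i(Qh_\xi Q)_i\Big]^2\le w_0N_+^2 .$$

For any normalized state $\Psi$ they imply

$$\int_Id\xi\,\|c_1(X_\xi-\Phi_\xi)\Psi\|^2\le C\gamma M^2,\qquad\int_Id\xi\,\|[c_1,\Phi_\xi]\Psi\|^2\le C\ell^2/M .$$

Next use $\|X_\xi\Psi\|\ge\|c_1X_\xi\Psi\|$ and $\|x+y\|^2\ge(1-\tau)\|x\|^2-\|y\|^2/\tau$. Since $K$ commutes with $N_+$ and $(\gamma M^2+\ell^2/M)/\tau\le C\tau\ell^2$, we find

$$(1-\tau)K+\frac12\int_IX_\xi^2\,d\xi\ge(1-\tau)\,[c_1H_\nu c_1+c_2Kc_2]-C\tau\ell^2,\qquad H_\nu=K+\frac12\int_I\Phi_\xi^2\,d\xi.\tag{13}$$

The map $\Psi\mapsto(c_1\Psi,c_2\Psi)$ is an isometry. By the min–max principle, the partition function of the left side of Eq. (13) is at most

$$e^{C\tau\ell^2}\Big[\operatorname{Tr}e^{-(1-\tau)H_\nu/T}+\operatorname{Tr}_{N_+\ge M}e^{-(1-\tau)K/T}\Big].$$

The first trace is at least $e^{-C\ell^2}$, as the vacuum state shows. The second is at most $e^{C\ell^2-\ell^3/4T}$, because $K\ge\ell^3$ there. It is therefore negligible.

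**Removing the walls** The Hamiltonian $H_\nu$ is of the form used in Eq. (7), with $W_I=\int_I|f_\xi\rangle\langle f_\xi|\,d\xi$. Extend the definition of $f_\xi$ to every center in the box by $\langle f_\xi|\psi\rangle=\int h_\xi\varphi_0\tilde\psi$, where $\tilde\psi$ is the extension of $\psi$ by reflection in the walls. Integrating over all these centers defines an operator $W_B\ge W_I$.

Since $h_s$ is even in $x$ and odd in $y$, $W_B$ is block diagonal in the in-plane cosine basis. Its blocks are the operators $W_{\mathbf k}$ built from $w_d$, with $k_x,k_y\in(\pi/\ell)\mathbb N_0$.

At most four reflected copies of any point lie in the support of $h_\xi$. This fact and an integration by parts in $y$ give

$$\|f_\xi\|^2\le4\|h_\xi\varphi_0\|^2,\qquad\langle f_\xi|\epsilon^{-1}|f_\xi\rangle\le8\|b_\xi\varphi_0\|^2 .$$

The integrals of the right sides over $s$ and $Z_z$ are bounded by $C\int d^3q\,\hat\eta^2(1+q^{-2})<\infty$. The added centers fill a layer of area $O(d\ell)$. By Eq. (8), replacing $W_I$ with $W_B$ therefore changes the free energy per area by $O(d/\ell)$.

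Three further replacements remain.

1. Replacing $w_d$ by $w$ changes $\operatorname{tr}W_{\mathbf k}$ by at most $Ck(1+dk)^{-4}$. By Eq. (8), this costs $\lesssim1/d$ per area.
2. The free energy of the block $\mathbf k$ is $O(1/k)$ at small $k$. Its gradient is $O(1/k^2)$, because $|\nabla_{\mathbf k}G_\Omega|\le2G_\Omega/k$ and $\nabla_{\mathbf k}W_{\mathbf k}$ has bounded trace norm. Both decay rapidly at large $k$. Replacing the sum by an integral thus costs $\lesssim1/\ell$.
3. The factor $1-\tau$ amounts to a relative change $O(\tau)$ of the temperature. It costs $O(\tau)$, since the free energy is locally bounded and concave in $T$.

Each sector with $\nu\le\nu_1$ consequently contributes at most $\exp\{\ell^2[p_0+u\nu-F(\nu)+e]/T\}$ to $Z_B$, with an error $e\lesssim\tau$. There are $O(\ell^2/\gamma)$ such sectors, so their sum adds $\lesssim\ell^{-2}$ to the pressure. Since $\tau\le\gamma^{1/18}$, this completes the proof of Eq. (10).

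## 3 Thermally bound liquid

### 3.1 The thermal logarithm

The small-$\nu$ behavior of $R$ is controlled by the terms with $\Omega=0$ and $k<\Lambda\le1$. By Eq. (5), the operator $A_0$ is the sum of two parts. One is $a=8\pi\nu\cos^2\phi/k$, acting on the level $j=0$. The other has trace norm $O(\nu)$.

Keeping only $a$, we use

$$\int_0^\Lambda k\,dk\Big[\frac\alpha k-\ln\Big(1+\frac\alpha k\Big)\Big]=\frac{\alpha^2}2\Big[\ln\frac\Lambda\alpha+\frac12\Big]+O(\alpha^3).$$

The angular averages are $\langle\cos^4\phi\rangle=\frac38$ and $\langle\cos^4\phi\ln\cos^2\phi\rangle=\frac38(\frac76-\ln4)$. This part of $R$ is therefore

$$R_\Lambda=3\pi T\nu^2\Big[\ln\frac{\Lambda}{2\pi\nu}-\frac23\Big]+O(\nu^3).\tag{14}$$

The rest of $A_0$ changes the integrand of $R$ by at most $C\nu^2/k$, which is integrable. For $\Omega\ne0$ or $k>\Lambda$, the integrand is bounded by a constant times $\operatorname{tr}A_\Omega^2$, which is summable and integrable. By dominated convergence, $(R-R_\Lambda)/\nu^2$ tends to

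$$\int_{\mathbf k}\Big\{\sum_{jj'}|(W_{\mathbf k})_{jj'}|^2\,T\sum_\Omega(G_\Omega)_{jj}(G_\Omega)_{j'j'}-1_{k<\Lambda}\frac{16\pi^2T\cos^4\phi}{k^2}\Big\}.\tag{15}$$

The value of Eq. (15) at $T=0$ is $\hat g_B/2$. Hence there is a constant $\nu_T>0$, independent of $\hat g$, such that

$$F(\nu)=\sigma\nu+\frac{\nu^2}2\Big[\hat g-6\pi T\ln\frac{\nu_T}\nu\Big]+o(\nu^2).\tag{16}$$

The remainder is also independent of $\hat g$.

We can evaluate $\nu_T$ for $T\ll\omega_z$. Terms involving excited axial levels contribute only $O(T^2)$ to the thermal part of Eq. (15). For $j=j'=0$, the thermal part of the frequency sum is $n_B/2\epsilon+n_B(1+n_B)/2T$. Taking $\Lambda\ll\sqrt T$,

$$\int_{k>\Lambda}(2\pi k\cos^2\phi)^2\Big[\frac{n_B}{2\epsilon}+\frac{n_B(1+n_B)}{2T}\Big]\simeq3\pi T\Big[\ln\frac{\sqrt{2T}}\Lambda+\frac14\Big].\tag{17}$$

The cutoff cancels against Eq. (14), leaving

$$\nu_T=e^{-5/12}\,\frac{\sqrt{2T}}{2\pi}\,[1+O(\sqrt T)].\tag{18}$$

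### 3.2 Density jump

Equation (16) shows that $F(\nu)/\nu$ leaves the value $\sigma$ with slope $-\infty$, however large the repulsion is. At large $\nu$ it grows without bound.

It is also strictly convex. The eigenvalues of $A_\Omega$ are linear in $\nu$, and $y^{-1}\ln(1+y)=\int_0^1dt/(1+ty)$ is strictly convex. Thus $F/\nu$ has a unique minimum $u_*<\sigma$, attained at some $\nu_l>0$.

It follows that $P(u)=0$ for $u\le u_*$ and $P(u)\ge\nu_l(u-u_*)$ for $u\ge u_*$. The exact pressure is convex in $\mu$, so its difference quotients bound the exact density $n=\partial_\mu p_L$. Applying Eq. (10) at $u_*$ and $u_*\pm\delta$ gives our main result.

**First-order transition** *Under the conditions of Eq. (10), with $\delta=\gamma^{1/40}$,*

$$\gamma n\le2\delta\quad\text{for }u\le u_*-\delta,\qquad\gamma n\ge\nu_l-2\delta\quad\text{for }u\ge u_*+\delta.\tag{19}$$

*For every fixed $T>0$ and $\hat g>0$, the limiting scaled density therefore jumps from $0$ to $\nu_l>0$ at $u=u_*$.*

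For large $\hat g$ the minimum moves to small $\nu$, because $R\le C\nu$. Equation (16) then gives

$$\nu_l=\nu_T\,e^{-1-\hat g/6\pi T}[1+o(1)],\qquad\sigma-u_*=3\pi T\nu_l\,[1+o(1)].\tag{20}$$

Equation (19) thus resolves the jump throughout the range $0<g\le\frac1{50}g_T\ln(l_z/r_d)$, where $\nu_l\gg\delta$. The factor $1/50$ reflects our error bounds and is improved in Sec. 4.2.

We now restore the unit of length, taking first $g/g_T$ large and then $T\ll\omega_z$. With $D_l=n_l\lambda^2$, the liquid density and the coexistence chemical potential are

$$D_l=\frac{e^{-17/12}}{\sqrt\pi}\frac\lambda{r_d}\,e^{-g/g_T},\qquad\mu_*=\Sigma-\tfrac12g_Tn_l,\qquad\Sigma=\gamma\sigma\simeq\frac\pi2\zeta(\tfrac32)\frac{r_d}\lambda T.\tag{21}$$

The regulator $\eta$ enters these leading expressions only through $g$.

The binding is purely thermal. The second derivative $R''(\nu)$ decreases with $\nu$, and at $T=0$ it starts from the finite value $\hat g_B$. Hence $F''\ge\hat g>0$ at $T=0$, and there is no jump.

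### 3.3 The two phases

**Gas** A continuous onset of superfluidity requires $\mu$ to approach the exchange energy $\Sigma$ to within the critical window, whose width is $\lesssim\gamma^2$. Equation (19) shows that the system is already dense at that chemical potential.

At coexistence, the Hartree–Fock spectrum of the gas still has a gap $\Delta=\Sigma-\mu_*$ of order $\gamma$. Corrections to Hartree–Fock theory are then of relative order $r_dT/\sqrt\Delta\sim\sqrt\gamma$. The gas is therefore normal, and its lowest axial level has phase-space density

$$D_{\rm gas}\simeq\ln(T/\Delta).\tag{22}$$

In the regime of Eq. (21), this equals $\ln(4\pi/g_TD_l)$. At fixed $\hat g$ it is $\ln(1/\gamma)+O(1)$, whereas Eq. (1) gives $2\ln(1/\gamma)+O(1)$. The gas thus condenses at asymptotically half the density predicted for the BKT point.

**Liquid** The liquid has $F''(\nu_l)>0$ and $D_l\sim1/\gamma$. The Landau normal density of its Bogoliubov excitations is of order $T$, up to a logarithm, and is negligible compared with $n_l$. Its superfluid density is therefore far above the universal BKT value $4/\lambda^2$. The transition connects a normal gas directly to a superfluid.

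## 4 BKT transition with tilted dipoles

### 4.1 Critical point

We now allow any $\theta$. We assume $T\ll\omega_z$ and use Eq. (2), with $g_{\rm eff}$ replaced by the two-body coupling $g\ll1$.

As in Ref. [1], we integrate out the modes above a momentum $\Lambda\ll\sqrt T$ and treat the remaining modes as a classical field. In this 2D field theory, a graph with $i$ local and $j$ nonlocal vertices contributes to a local coupling in proportion to $g^ir_d^j\Lambda^{2-2i-j}$. Only graphs with $2i+j\le2$ are sensitive to thermal momenta.

Apart from shifts of $\mu$, the only such term is the one-loop correction to the quartic coupling with $j=2$. It is logarithmic, so it can be evaluated in a uniform background. This is the integral of Eq. (17), with $\langle\cos^4\phi\rangle$ replaced by

$$\langle(\sin^2\theta\cos^2\phi-\cos^2\theta)^2\rangle=P_2(\cos\theta)^2+\tfrac18\sin^4\theta .$$

The coupling of the remaining modes is therefore

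$$g(\Lambda)=g-g_T(\theta)\Big[\ln\frac{\sqrt{2T}}\Lambda+\frac14\Big],\tag{23}$$

with $g_T(\theta)$ given by Eq. (3).

Critical fluctuations set in at $k_c=\sqrt{g_RT}$, where $g_R=g(k_c)$. Choose $\Lambda\sim k_c$. In units of $k_c$ the local coupling is of order one, while every remaining dipolar effect carries a power of

$$x=r_dT/k_c\sim\sqrt{g_T/g_R}.$$

These effects include the nonlocal vertex, the momentum dependence of the self-energy, the induced many-body vertices and the correction to the density of fast modes. The nonlocal vertex vanishes at $k=0$ and is irrelevant at longer distances.

For $x\ll1$, the problem thus reduces to the contact model of Ref. [1] with coupling $g_R$. Its critical point is

$$D_c=\ln\frac{380}{g_R}+O\Big(\sqrt{g_T/g_R}\Big),\qquad g_R+\frac{g_T(\theta)}2\ln\frac1{g_R}=g,\tag{24}$$

where the larger root is taken. The weak-coupling corrections already present in Eq. (1) are understood. The constant dropped from Eq. (23) changes $D_c$ only at order $x^2$.

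### 4.2 End of the BKT line

Equation (24) has a root with $g_R\gg g_T$ only if $g-g_*\gg g_T$, where

$$g_*=\frac{g_T}2\ln\frac1{g_T}=g_T\Big[\ln\frac\lambda{r_d}+O(1)\Big].\tag{25}$$

For fixed $g/g_*>1$ and $r_d/\lambda\to0$, Eq. (24) becomes

$$D_c=\ln\frac{380}{g-g_*}+o(1).\tag{26}$$

For $g\gg g_*$ we recover the local description used in Ref. [3]. For $g$ comparable to $g_*$, the nonlocal interaction raises $D_c$ by an amount of order one.

At $\theta=90^\circ$ we can also approach $g_*$ from below. Apply the same power counting to the liquid, with $\Lambda\sim r_dn_l$. The expansion parameter is now $r_dT/\Lambda\sim1/D_l$. Equation (21) therefore remains controlled as long as $D_l\gg1$, with $n_l$ read as the quasi-condensate density. This condition is exactly $g_*-g\gg g_T$.

The two expansions thus break down at the same coupling, including the coefficient of the logarithm. Their densities also match there, since Eqs. (22) and (24) both give $\ln(1/g_T)+O(1)$. For in-plane dipoles the phase diagram is as follows.

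| Two-body coupling | Transition | Density of the gas at the transition |
|---|---|---|
| $g-g_*\gg g_T$ | BKT | $\ln(380/g_R)$, Eq. (24) |
| $g>0$ and $g_*-g\gg g_T$ | first order, into a superfluid liquid | $\ln(T/\Delta)$, Eq. (22) |

Since $g_*$ grows with temperature, a gas with a fixed small $g>0$ has a BKT transition at low $T$ and a first-order transition at higher $T$.

## 5 Outlook

The BKT scenario does not extend down to the mean-field stability limit of in-plane dipoles. Several questions remain.

**The junction of the two lines** Neither expansion covers the window $|g-g_*|\lesssim g_T$. A classical-field simulation of Eq. (2) would fix the $O(1)$ constant in Eq. (25) and show how the two lines meet.

**Finite coupling** Equation (19) establishes a jump in the limit $\gamma\to0$, taken after $L\to\infty$, as in the theory of Lebowitz and Penrose [19]. We have not proved that the pressure is nonanalytic at a fixed nonzero $\gamma$.

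**Stripes** For $\theta<90^\circ$, an interface between liquid and gas acquires a negative logarithmic dipolar energy. The argument of Spivak and Kivelson [20] suggests that coexistence then turns into a pattern of stripes. Whether this is related to the observed stripe states [21] is an open question.

**Experimental challenges** For the erbium gas of Ref. [5] at 43 nK, Eq. (3) gives $g_T\approx0.03$. This is about twenty times the quoted $g_{\rm eff}$, so the thermal attraction cannot be assumed small. However, that sample has $T\approx\omega_z$ and $\lambda/r_d\approx60$, which is outside the asymptotic regime. We make no quantitative prediction for it. A larger $\lambda/r_d$ would enhance the jump, and chromium at 50 nK has $\lambda/r_d\approx450$. In a box trap with $a_s$ tuned close to $a_{dd}$, the signature would be a dense domain coexisting with a normal gas.

## References

1. N. Prokof'ev, O. Ruebenacker and B. Svistunov, Phys. Rev. Lett. 87, 270402 (2001); N. Prokof'ev and B. Svistunov, Phys. Rev. A 66, 043608 (2002).
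2. Y. He, H. Zhen and G.-B. Jo, arXiv:2512.14268.
3. Y. He et al., arXiv:2403.18683.
4. H. Zhen et al., arXiv:2510.13730.
5. Y. He et al., arXiv:2604.07194.
6. A. Filinov, N. Prokof'ev and M. Bonitz, Phys. Rev. Lett. 105, 070401 (2010); R. Bombín, F. Mazzanti and J. Boronat, Phys. Rev. A 100, 063614 (2019).
7. K. Pawłowski, P. Bienias, T. Pfau and K. Rzążewski, arXiv:1304.4792.
8. P. Shen and K. F. Quader, arXiv:2012.04244.
9. A. Boudjemâa and G. V. Shlyapnikov, arXiv:1212.1136.
10. J. Sánchez-Baena, C. Politi, F. Maucher, F. Ferlaino and T. Pohl, Nat. Commun. 14, 1868 (2023).
11. J. Sánchez-Baena, arXiv:2606.13502.
12. P. Zin, M. Pylak, T. Wasak, K. Jachymski and Z. Idziaszek, arXiv:1911.02384.
13. D. S. Petrov and G. E. Astrakharchik, Phys. Rev. Lett. 117, 100401 (2016).
14. G. Spada, S. Pilati and S. Giorgini, arXiv:2405.09368.
15. S. Coleman and E. Weinberg, Phys. Rev. D 7, 1888 (1973); B. I. Halperin, T. C. Lubensky and S.-K. Ma, Phys. Rev. Lett. 32, 292 (1974).
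16. E. H. Lieb and J. P. Solovej, Commun. Math. Phys. 217, 127 (2001).
17. M. Lewin, P. T. Nam, S. Serfaty and J. P. Solovej, arXiv:1211.2778.
18. C. Hainzl and R. Seiringer, Lett. Math. Phys. 61, 75 (2002).
19. J. L. Lebowitz and O. Penrose, J. Math. Phys. 7, 98 (1966).
20. B. Spivak and S. A. Kivelson, Phys. Rev. B 70, 155114 (2004).
21. Y. He et al., arXiv:2512.13280.
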